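\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fujita equation with transport noise]{Blowup and global existence\\ for the Fujita equation with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semilinear heat equation in the whole space, stirred by a smooth incompressible Gaussian flow that is white in time and has stationary spatial increments. A necessary and sufficient condition for almost sure blowup of all positive solutions is given in terms of the motion of two particles. For the Kraichnan flow with exponent $\xi$, the critical power is $1+\frac{2-\xi}{d}$.
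\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with nonnegative solutions of the Cauchy problem
\begin{align}
{\rm d}u+\circ\,{\rm d}W\cdot\nabla u&=(\kappa\Delta u+u^p)\dd t, &&x\in\R^d,\ t>0,\label{equ}\\
u(x,0)&=u_0(x)\ge0, &&x\in\R^d,\label{ini}
\end{align}
where $d\ge2$, $p>1$, $\kappa>0$, $u_0$ is bounded, and $W$ is a divergence free Brownian vector field. Equation \eqref{equ} describes a self-heating substance carried by a turbulent fluid, with the velocity modelled as in \cite{Kr}. Without the flow, all nontrivial solutions blow up in a finite time if $p\le1+\frac2d$, and small solutions are global otherwise \cite{Fu,Ha,KST}.

On the torus, blowup in many equations can be delayed or suppressed by deterministic mixing \cite{IXZ} or by transport noise \cite{FGL,Ag}. Those results use the spectral gap, and they reach infinite times only when the spatial mean stays under control. For the source $u^p$ on the torus the mean $\bar u$ satisfies $\bar u'\ge\bar u^p$, so no incompressible flow prevents blowup. In $\R^d$ the flow can spread the solution over ever larger sets. The question is then \emph{which noises prevent the Fujita blowup, and for which $p$}. We have not found it answered for any nontrivial transport noise. (The ``stochastic Fujita exponent'' of \cite{AV} is a threshold in the local theory, which is a different matter.)

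We answer this question for every centered Gaussian field with covariance $\E\,W(x,t)\otimes W(y,s)=(t\wedge s)\,a(x,y)$, where
\begin{equation}\label{cov}
a(x,y)=\int(\ee^{\ii\zeta\cdot x}-1)(\ee^{-\ii\zeta\cdot y}-1)\,\mu({\rm d}\zeta).
\end{equation}
Here $\mu$ is a measure on $\R^d\setminus\{0\}$ with values in nonnegative Hermitian matrices, and
$$
\mu(-{\rm d}\zeta)=\overline{\mu({\rm d}\zeta)},\qquad \mu({\rm d}\zeta)\zeta=0,\qquad \int|\zeta|^n\tr\mu({\rm d}\zeta)<\infty\quad\text{for all }n\ge2.
$$
Thus $W$ is smooth in $x$, divergence free, and has stationary increments. It need not be isotropic, and $\mu$ may have infinite mass near $\zeta=0$, as in models of the inertial range. The normalization $W(0,t)=0$ is only a choice of frame, see Remark~\ref{frame}.

The separation of two particles in this flow is the diffusion with generator
\begin{equation}\label{gen}
\tfrac12\nabla\cdot(\mathcal A(z)\nabla),\qquad \mathcal A(z)=4\kappa I+2\int(1-\cos\zeta\cdot z)\,\mu({\rm d}\zeta).
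\end{equation}
Let $\pi_t(z,z')$ be its transition density, and let $q(t)=\pi_t(0,0)$. The deciding condition is
\begin{equation}\label{test}
\int_1^\infty q(t)^{p-1}\dd t<\infty.
\end{equation}
We prove the following:
\begin{itemize}
\item if \eqref{test} fails, every nontrivial solution blows up almost surely (Theorem~\ref{blth});
\item if \eqref{test} holds, small integrable data give global solutions outside an event of exponentially small probability (Theorem~\ref{glth}), and for $\mu\ne0$ integrable data of \emph{any} size do so with positive probability (Proposition~\ref{large});
\item for isotropic noise, \eqref{test} is an explicit condition on the spectrum (Theorem~\ref{isoth}). For the Kraichnan flow it reads $p>1+\frac{2-\xi}{d}$, and the global existence estimate is uniform as the diffusivity and the ultraviolet cutoff vanish together (Corollary~\ref{Kra}).
\end{itemize}

Blowup is decided by a single realization of the flow, while $q$ is an average that could be dominated by rare events. The main step is to show that this makes no difference in \eqref{test}. Fujita's convexity argument shows that a global solution forces a fixed fraction of a passive scalar to be diluted quickly. An iteration over levels, which uses the independence of the increments of $W$, upgrades this weak information to a bound in $L^\infty$. No two-sided heat kernel estimates are needed.

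\medskip\noindent{\bf Notation.}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $|\cdot|$ for the Lebesgue measure of a set, and $f\asymp g$ if $f/g$ lies between two positive constants. The filtration of $W$ is $(\F_t)$. Let $B$ be a Brownian motion in $\R^d$ independent of $W$. The equation
$$
{\rm d}X=W(X,{\rm d}t)+\sqrt{2\kappa}\dd B,
$$
whose It\^o and Stratonovich forms coincide since $\mu({\rm d}\zeta)\zeta=0$, generates a flow $X_{s,t}$ of volume preserving diffeomorphisms, continuous in $(s,t)$ \cite[Ch.~4]{Ku}. The linear part of \eqref{equ} is solved by
$$
S_{s,t}f(x)=\E_B\,f(X_{s,t}^{-1}(x)),
$$
where $\E_B$ is the average over $B$. For a finite measure $\nu\ge0$, $S_{s,t}\nu$ is the average over $B$ of the image of $\nu$ under $X_{s,t}$. We put $G_t=S_{0,t}\delta_0$.

Almost surely, each $S_{s,t}$ is given by a Markov kernel and preserves integrals, and $S_{s,t}=S_{r,t}S_{s,r}$ for all $s\le r\le t$. (For fixed times this identity follows from the independence of the increments of $B$, and it extends by continuity.) In particular, $S_{s,t}$ contracts every $L^r$. The family $(S_{s,s+t})_{t\ge0}$ is independent of $\F_s$, and its law does not depend on $s$.

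Solutions of \eqref{equ}--\eqref{ini} are understood in the mild sense,
\begin{equation}\label{mild}
u(t)=\theta(t)+\int_0^tS_{s,t}\,u(s)^p\dd s,\qquad \theta(t)=S_{0,t}u_0.
\end{equation}
For each realization, the contraction principle in $L^\infty$ gives a unique maximal solution on an interval $[0,T)$, and $\|u(t)\|_\infty\to\infty$ as $t\nearrow T$ if $T<\infty$. This solution is the increasing limit of the Picard iterates. Hence it lies below every supersolution, and $T=T(u_0)$ is nonincreasing in $u_0$.

\section{Solutions blowing up almost surely}

For deterministic semigroups, the link between the critical exponent and the decay of the linear flow goes back to Meier \cite{Me}. Results for nonlocal diffusions and for metric measure spaces are in \cite{Su,Al,LS,MP}. In our case the kernel $G_t$ is random and has no prescribed shape. We begin with two standard properties of it, cf.\ \cite{FGV}.

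\begin{lemma}\label{linear}
Let $\nu\ge0$ be a finite measure.

{\rm(i)} For each $y\in\R^d$, the process $S_{0,t}[\nu(\cdot-y)]$ has the law of the process $S_{0,t}\nu$, up to a random time dependent translation.

{\rm(ii)} For $t>0$, $S_{0,t}\nu$ belongs to $L^2$ almost surely, and
\begin{equation}\label{two}
\E\|S_{0,t}\nu\|_2^2=\iint\pi_t(x-y,0)\,\nu({\rm d}x)\,\nu({\rm d}y).
\end{equation}
In particular, $q(t)=\E\|G_t\|_2^2$. The function $q$ is continuous and nonincreasing, $q(0+)=\infty$, and
\begin{equation}\label{nash}
q(t)\le C(\kappa t)^{-d/2}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let ${\rm d}Y=W(Y,{\rm d}t)$, $Y_0=y$, and
$$
\widetilde W(x,t)=\int_0^t\big[W(x+Y_s,{\rm d}s)-W(Y_s,{\rm d}s)\big].
$$
By \eqref{cov}, these martingales have the deterministic covariations $t\,a(x,x')$. By L\'evy's theorem, $\widetilde W$ has the law of $W$, and it is independent of $B$. It remains to note that $X_{0,t}(x+y)-Y_t$ is the flow driven by $\widetilde W$ and $B$.

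(ii) Let two particles be driven by the same $W$ and by independent copies of $B$. Their difference is a nonexplosive diffusion with generator $\frac12\tr(\mathcal A\nabla^2)$. This equals \eqref{gen}, because the columns of $\mathcal A$ are divergence free. As $\mathcal A$ is smooth and $\mathcal A\ge4\kappa I$, the density $\pi_t$ is smooth and symmetric, and Nash's estimate \cite{Na} gives $\pi_t\le C(\kappa t)^{-d/2}$. If $\Gamma_\eps$ is the kernel of $\ee^{\eps\Delta}$, then
$$
\E\|\Gamma_\eps*S_{0,t}\nu\|_2^2=\iiint\pi_t(x-y,z)\,\Gamma_{2\eps}(z)\dd z\,\nu({\rm d}x)\,\nu({\rm d}y).
$$
Letting $\eps\searrow0$ gives \eqref{two}. Finally, $\|G_t\|_2$ is nonincreasing, and $G_t\to\delta_0$ weakly as $t\searrow0$.
\end{proof}

The next lemma is a pathwise necessary condition for existence. It rests on Fujita's use of the backward kernel together with the Jensen inequality \cite{Fu}, and it is a relative of the necessary conditions in \cite{BP,BC}.

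\begin{lemma}\label{nec}
If $0\le u_0\in L^1\cap L^\infty$, then
$$
(p-1)\int_0^{T}\|\theta(t)\|_p^p\dd t\le\|u_0\|_1.
$$
\end{lemma}

\begin{proof}
The function $F(a,b)=a^pb^{1-p}$, with $F(0,0)=0$, is continuous and convex on $\{0\le a\le b\}$, and nonincreasing in $b$. Put $J(t)=\int F(\theta(t),u(t))\dd x$, so that $J\ge0$ and $J(0)=\|u_0\|_1$. Fix $T'<T$, and let $M$ be a bound for $u$ on $[0,T']$.

For $0\le t<t+h\le T'$ put $S=S_{t,t+h}$ and $w=Su(t)\le M$. If $t\le s\le t+h$, then $u(s)\ge S_{t,s}u(t)$, so $S_{s,t+h}u(s)^p\ge w^p$ by the Jensen inequality. Thus \eqref{mild} gives $u(t+h)\ge w+hw^p$. Where $w>0$, the mean value theorem gives
$$
(w+hw^p)^{1-p}\le w^{1-p}-c_hh,\qquad c_h=(p-1)(1+hM^{p-1})^{-p}.
$$
Multiply by $\theta(t+h)^p=(S\theta(t))^p$, which vanishes where $w=0$, and use $F(S\theta,Su)\le SF(\theta,u)$. After integration in $x$,
$$
J(t+h)\le J(t)-c_hh\,\|\theta(t+h)\|_p^p .
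$$
We sum over a uniform partition of $[0,T']$ and let $h\to0$. The Riemann sums converge since $\|\theta(t)\|_p$ is monotone. Then we let $T'\nearrow T$.
\end{proof}

The quantity $\|G_t\wedge k\|_1=1-\|(G_t-k)_+\|_1$ is the part of the mass that lies below the level $k$. It is nondecreasing in $k$, and also in $t$, because $S(f\wedge k)\le(Sf)\wedge k$. From $(a-k)_+\le a^2/(4k)$ we get
\begin{equation}\label{cheb}
q(t)\le k\quad\Longrightarrow\quad\E\|G_t\wedge k\|_1\ge\tfrac34 .
\end{equation}
We now show that diluting any fixed fraction of the mass, on average, suffices to dilute all of it. The proof is a truncation argument in the spirit of De~Giorgi, with a fresh piece of the noise at each step.

\begin{proposition}[From partial dilution to an $L^\infty$ bound]\label{smooth}
Let $0<\eps<1$ and $1<\rho<(1-\eps)^{-1}$. Suppose that $s:(0,\infty)\to(0,\infty)$ satisfies
$$
\E\|G_{s(k)}\wedge k\|_1\ge\eps,\qquad \sigma(k):=\sum_{j\ge0}s(\rho^jk)<\infty\qquad\text{for all }k>0.
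$$
Then, for every measure $\nu\ge0$ of mass $m<\infty$ and all $t\ge\sigma(k)$,
\begin{equation}\label{Linf}
\E\|S_{0,t}\nu\|_\infty\le\frac{km}{1-\rho(1-\eps)} .
\end{equation}
\end{proposition}

\begin{proof}
Write $S_{0,t}\nu=\int S_{0,t}\delta_y\,\nu({\rm d}y)$. By convexity of the positive part and by Lemma~\ref{linear}(i),
\begin{equation}\label{step}
\E\|(S_{0,s(k)}\nu-km)_+\|_1\le(1-\eps)m .
\end{equation}
Put $k_j=\rho^jk$, $t_0=0$, $t_{j+1}=t_j+s(k_j)$ and $\nu_0=\nu$. Denoting by $m_j$ the mass of $\nu_j$, define
$$
\nu_{j+1}=(S_{t_j,t_{j+1}}\nu_j-k_jm_j)_+ .
$$
The measure $\nu_j$ is $\F_{t_j}$-measurable, so \eqref{step} applies conditionally and gives $\E m_j\le(1-\eps)^jm$. As $m_j$ is nonincreasing, $m_j\to0$ almost surely. The operators $S$ preserve order and constants. Hence, by induction,
$$
S_{0,t}\nu\le\sum_{j<n}k_jm_j+S_{t_n,t}\nu_n\qquad\text{for }t\ge\sigma(k).
$$
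The last term has mass $m_n\to0$. Therefore $\|S_{0,t}\nu\|_\infty\le\sum_jk_jm_j$, and taking expectations gives \eqref{Linf}.
\end{proof}

\begin{theorem}\label{blth}
If \eqref{test} fails, then $T(u_0)<\infty$ almost surely for every nonzero $0\le u_0\in L^\infty$.
\end{theorem}

\begin{proof}
Suppose that $\Omega_0=\{T=\infty\}$ has probability $\alpha>0$. We shall derive \eqref{test}. By monotonicity we may assume $u_0\in L^1\cap L^\infty$.

\emph{Step 1: passing from $u_0$ to a point source.}
Since $\E\iint G_1(x)u_0(x-y)\dd x\dd y=\|u_0\|_1>0$, there are $y\in\R^d$ and $\eta>0$ such that $g=G_1\wedge u_0(\cdot-y)$ satisfies
$$
\beta:=\PP(\|g\|_1\ge2\eta)>0 .
$$
Let $\theta'(t)=S_{1,1+t}[u_0(\cdot-y)]$. The function $S_{1,1+t}g$ has mass $\|g\|_1$ and lies below both $G_{1+t}$ and $\theta'(t)$. Therefore
$$
\|G_{1+t}\wedge k\|_1\ge\|g\|_1-\|(\theta'(t)-k)_+\|_1 .
$$
The last norm is independent of $g$. By Lemma~\ref{linear}(i), it has the law of $\|(\theta(t)-k)_+\|_1$. Thus
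\begin{equation}\label{transfer}
\E\|G_{1+t}\wedge k\|_1\ge\eta\beta\;\PP\big(\|(\theta(t)-k)_+\|_1\le\eta\big).
\end{equation}

\emph{Step 2: the dilution times are integrable.}
Let $\eps=\eta\beta\alpha/2$. Note that $\eps\le\frac14$, since $2\eta\le1$. Put
$$
s_0(k)=\inf\{t>0:\ \E\|G_t\wedge k\|_1\ge\eps\}.
$$
By \eqref{nash} and \eqref{cheb}, $s_0(k)\le Ck^{-2/d}$. If $0<t<s_0(k)-1$, the probability in \eqref{transfer} is less than $\alpha/2$, and so
$$
\E\big[\mathbf 1_{\Omega_0}\|(\theta(t)-k)_+\|_1\big]\ge\eta\alpha/2 .
$$
We combine this with the identity $\|f\|_p^p=p(p-1)\int_0^\infty k^{p-2}\|(f-k)_+\|_1\dd k$ for $f\ge0$ and with Lemma~\ref{nec}:
$$
\frac{\|u_0\|_1}{p-1}\ge\E\Big[\mathbf 1_{\Omega_0}\int_0^\infty\|\theta(t)\|_p^p\dd t\Big]\ge p(p-1)\frac{\eta\alpha}2\int_0^\infty k^{p-2}(s_0(k)-1)_+\dd k .
$$
Hence $s(k)=s_0(k)+\min\{1,k^{-2/d}\}$ satisfies $\int_0^1k^{p-2}s(k)\dd k<\infty$.

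\emph{Step 3: return to $q$.}
Since $s>s_0$ and $s(k)\le Ck^{-2/d}$, Proposition~\ref{smooth} applies to $s$ with any admissible $\rho$. The terms of $\sigma(k)$ with $\rho^jk>1$ have a sum bounded independently of $k$. Consequently,
$$
\int_0^1k^{p-2}\sigma(k)\dd k\le C+\sum_{j\ge0}\rho^{-j(p-1)}\int_0^1k^{p-2}s(k)\dd k<\infty .
$$
For $t\ge\sigma(k)$ we have $q(t)\le\E\|G_t\|_\infty\le C'k$. Thus $|\{t:q(t)>C'k\}|\le\sigma(k)$. As $q$ is bounded on $[1,\infty)$, the layer cake formula gives \eqref{test}.
\end{proof}

\begin{remark}[Stationary fields]\label{frame}
If $\mu$ is finite, then $W(x,t)=V(x,t)-V(0,t)$, where $V$ is stationary in $x$. Repeat the proof of Lemma~\ref{linear}(i) with $V$ in place of $W$ and $y=0$. It shows that the solutions driven by $V$ and by $W$ have the same law up to a random translation. So our results also hold for the equation driven by $V$.
\end{remark}

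\section{Solutions existing for all times}

For the heat equation, small global solutions can be obtained from supersolutions of the form $\varphi(t)\theta(t)$, see \cite{We,Me}. The same choice works here, once the random decay of $\|\theta(t)\|_\infty$ is controlled. For $m,L>0$ define
\begin{equation}\label{Lam}
\Lambda(m,L)=(p-1)\sum_{j\ge0}\int_0^\infty\min\{L,\,2^{2-j}m\,q(t)\}^{p-1}\dd t .
\end{equation}
This is finite under condition \eqref{test}. Indeed, for $t\ge1$ use \eqref{test}. For $t\le1$ use \eqref{nash} and $\min\{L,b\}^{p-1}\le L^{p-1-\gamma}b^\gamma$ with $0<\gamma<\min\{p-1,2/d\}$. Note also that $\Lambda(\delta m,\delta L)=\delta^{p-1}\Lambda(m,L)$, and that $\Lambda(m,L)\to0$ as $L\to0$ by dominated convergence.

\begin{theorem}\label{glth}
Assume \eqref{test}, and let $u_0\ge0$, $\|u_0\|_1=m$, $\|u_0\|_\infty\le L$. Then
$$
\PP(T<\infty)\le2\,(3/4)^{1/\Lambda(m,L)} .
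$$
In particular, $\PP(T(\delta u_0)<\infty)\le2\exp(-c\,\delta^{1-p})$ for all $\delta>0$, with $c>0$ independent of $\delta$.
\end{theorem}

\begin{proof}
Let $Z(t)=(p-1)\int_0^t\|\theta(s)\|_\infty^{p-1}\dd s$ and $Z=Z(\infty)$. If $Z<1$, the bounded function $\varphi=(1-Z(t))^{-1/(p-1)}$ solves $\varphi'=\varphi^p\|\theta\|_\infty^{p-1}$ with $\varphi(0)=1$. Therefore
$$
\theta(t)+\int_0^tS_{s,t}\big(\varphi(s)\theta(s)\big)^p\dd s\le\theta(t)\Big(1+\int_0^t\varphi'(s)\dd s\Big)=\varphi(t)\theta(t).
$$
So $u\le\varphi\theta$ and $T=\infty$. By the Markov inequality, it is enough to prove
\begin{equation}\label{expm}
\E\,(4/3)^{Z/\Lambda(m,L)}\le2 .
\end{equation}

From now on we put
\begin{equation}\label{sk}
s(k)=|\{t>0:q(t)>k\}|,\qquad\sigma(k)=\sum_{j\ge0}s(2^jk).
\end{equation}
Then $q(s(k))\le k$ and $\sigma(k)\le Ck^{-2/d}$. By \eqref{cheb}, Proposition~\ref{smooth} applies with $\eps=\frac34$ and $\rho=2$. It gives, for $f\ge0$,
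\begin{equation}\label{decay}
\E\|S_{0,t}f\|_\infty\le2k\|f\|_1\qquad\text{if }t\ge\sigma(k).
\end{equation}
Let $H(k)=|\{t>0:\|\theta(t)\|_\infty>4km\}|$. Consider the successive time intervals of length $\sigma(k)$. By \eqref{decay}, the conditional probability, given the past, that $\|\theta\|_\infty>4km$ at the end of such an interval is at most $\frac12$. Since $\|\theta(t)\|_\infty$ is nonincreasing, $\PP(H(k)>n\sigma(k))\le2^{-n}$ for all integers $n\ge0$. Hence
\begin{equation}\label{geom}
\E\,(4/3)^{H(k)/\sigma(k)}\le\sum_{n\ge1}2^{-n}(4/3)^n=2 .
\end{equation}
With $c_0=(p-1)^2(4m)^{p-1}$, the layer cake formula gives
$$
Z=c_0\int_0^{L/4m}k^{p-2}H(k)\dd k,\qquad \Lambda(m,L)=c_0\int_0^{L/4m}k^{p-2}\sigma(k)\dd k .
$$
Thus $Z/\Lambda$ is an average of the ratios $H(k)/\sigma(k)$ with respect to a deterministic probability measure. Now \eqref{expm} follows from \eqref{geom} and the Jensen inequality.
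\end{proof}

Without noise, large data always blow up. With any nonzero noise they have a chance to survive.

\begin{proposition}[Data of arbitrary size]\label{large}
Assume \eqref{test} and $\mu\ne0$. Then $\PP(T(u_0)=\infty)>0$ for every $0\le u_0\in L^1\cap L^\infty$.
\end{proposition}

\begin{proof}
Let $u_0\neq0$, $m=\|u_0\|_1$ and $L=\|u_0\|_\infty$. Choose $t_1>0$ with $3t_1(p-1)L^{p-1}\le\frac12$. Then choose $k>0$ with $2(3/4)^{1/(2\Lambda(m,k))}\le\frac12$. We shall show that
\begin{equation}\label{goal}
\PP(\|\theta(3t_1)\|_\infty\le k)>0 .
\end{equation}
On this event, \eqref{expm} restarted at time $3t_1$ shows that $Z-Z(3t_1)<\frac12$ with conditional probability at least $\frac12$. Since $Z(3t_1)\le\frac12$, this gives $\PP(Z<1)>0$, as required.

\emph{Step 1: the noise can imitate a shear.}
Write $\mu({\rm d}\zeta)=M(\zeta)\tr\mu({\rm d}\zeta)$. Take a Lebesgue point $\zeta_0\ne0$ of $M$ with respect to $\tr\mu$ at which $M(\zeta_0)\ne0$ and $M(\zeta_0)\zeta_0=0$. Choose $w\in\mathbb C^d$ with $v=M(\zeta_0)w\ne0$; then $v\cdot\zeta_0=0$. Let $U_n$ be the ball of radius $1/n$ about $\zeta_0$. For large $n$, the fields
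$$
b_n(x)=\frac1{\tr\mu(U_n)}\,{\rm Re}\int_{U_n}(\ee^{\ii\zeta\cdot x}-1)\,\mu({\rm d}\zeta)w
$$
belong to the Cameron--Martin space of the covariance \eqref{cov}. They are divergence free and uniformly Lipschitz, and they converge locally uniformly to $b(x)={\rm Re}\,[(\ee^{\ii\zeta_0\cdot x}-1)v]$. The time one map of the field $Nb$ is $\Phi_N(x)=x+Nb(x)$. Put $f_N=u_0\circ\Phi_N^{-1}$.

Fix $N$. The law of $W+N\min\{nt,1\}\,b_n$ is equivalent to that of $W$. Let $X^n$ and $S^n$ correspond to this shifted field. On $[0,1/n]$,
$$
{\rm d}X^n=nNb_n(X^n)\dd t+W(X^n,{\rm d}t)+\sqrt{2\kappa}\dd B .
$$
By the Gronwall lemma, $X^n_{0,1/n}(x)\to\Phi_N(x)$ in probability for each $x$. Hence $\E\int\phi\,S^n_{0,1/n}u_0\dd x\to\int\phi f_N\dd x$ for all $\phi\in C_c$. As $\|S^n_{0,1/n}u_0\|_2\le\|u_0\|_2=\|f_N\|_2$, this extends to $\phi=f_N$, and so $\E\|S^n_{0,1/n}u_0-f_N\|_2^2\to0$. By the equivalence of the laws, for each $\eta>0$ there is $n\ge1/t_1$ with
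\begin{equation}\label{shear}
\PP(\|\theta(1/n)-f_N\|_2\le\eta)>0 .
\end{equation}

\emph{Step 2: sheared data lose their $L^2$ norm.}
By \eqref{two}, $\E\|S_{0,t_1}f_N\|_2^2=\int\pi_{t_1}(z,0)h_N(z)\dd z$, where
$$
h_N(z)=\int f_N(x)f_N(x-z)\dd x=\int u_0(x)\,u_0\big(x-z+N(b(x)-b(x-z))\big)\dd x .
$$
If $\zeta_0\cdot z\notin2\pi\mathbb Z$, then $b(x)\ne b(x-z)$ for almost every $x$. For such $z$ we get $h_N(z)\to0$ as $N\to\infty$, first for compactly supported $u_0$ and then in general by approximation in $L^2$. Since $h_N\le\|u_0\|_2^2$ and $\pi_{t_1}(\cdot,0)\in L^1$, it follows that $\E\|S_{0,t_1}f_N\|_2^2\to0$.

Given $\eta>0$, choose $N$ with $\PP(\|S_{0,t_1}f_N\|_2\le\eta)>0$. By \eqref{shear}, independence of increments and monotonicity of the $L^2$ norm,
\begin{equation}\label{L2small}
\PP(\|\theta(2t_1)\|_2\le2\eta)>0\qquad\text{for every }\eta>0 .
\end{equation}

\emph{Step 3: from $L^2$ to $L^\infty$.}
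Choose $k_1$ with $\sigma(k_1)\le t_1$. On the event in \eqref{L2small} we have $\theta(2t_1)\le\frac k2+f$, where $f=(\theta(2t_1)-\frac k2)_+$ and $\|f\|_1\le2\eta^2/k$. By \eqref{decay},
$$
\E\big[\|S_{2t_1,3t_1}f\|_\infty\,\big|\,\F_{2t_1}\big]\le4k_1\eta^2/k\le k/4
$$
if $\eta$ is small. Thus $\|\theta(3t_1)\|_\infty\le k$ with conditional probability at least $\frac12$. This proves \eqref{goal}.
\end{proof}

\section{Critical exponents for isotropic noise}

Let now
\begin{equation}\label{iso}
\mu({\rm d}\zeta)=\Big(I-\frac{\zeta\otimes\zeta}{|\zeta|^2}\Big)\mathcal E({\rm d}\zeta),
\end{equation}
where $\mathcal E\ge0$ is a rotation invariant measure. For power spectra, the decay of a passive scalar and the related degenerate heat kernels were studied in \cite{EX,Hk}. Weighted Nash inequalities for the operator \eqref{gen} were used by Rowan \cite{Ro}. We use this tool for an arbitrary spectrum, with the form of Nash's argument in \cite{Co}.

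Define the eddy diffusivity at scale $r$ and two associated times,
$$
K(r)=\kappa+\int\min\{1,|\zeta|^2r^2\}\,\mathcal E({\rm d}\zeta),\qquad\tau(r)=\frac{r^2}{K(r)},\qquad\tau_1(r)=\int_0^r\tau(\varrho)\frac{{\rm d}\varrho}\varrho .
$$
Both $K$ and $\tau$ are nondecreasing, and $\tau(r)\le r^2/\kappa$. In particular,
\begin{equation}\label{Kbound}
\frac{\min\{r^2,|z|^2\}}{\tau(r)}\le K(|z|)\le\frac{r^2+|z|^2}{\tau(r)} .
\end{equation}

\begin{proposition}[Bounds for the return density]\label{qb}
There are constants $c,C>0$, depending only on $d$, such that for all $r>0$
$$
q(t)\ge c\,r^{-d}\quad\text{if }t\le\tau(r),\qquad\qquad q(t)\le C\,r^{-d}\quad\text{if }t\ge C\tau_1(r).
$$
\end{proposition}

\begin{proof}
Let $\mathcal M(z)$ be the average of $(1-\cos\omega\cdot z)(I-\omega\otimes\omega)$ over $\omega\in\mathbb S^{d-1}$. This matrix is continuous in $z$, positive definite for $z\ne0$, and tends to $\frac{d-1}dI$ as $|z|\to\infty$. By Taylor's formula it is comparable to $|z|^2I$ near $z=0$. Hence $\mathcal M(z)\asymp\min\{1,|z|^2\}I$, and $\mathcal A(z)\asymp K(|z|)I$ with constants depending only on $d$.

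\emph{Lower bound.} Let $X_t=X_{0,t}(0)$. By the It\^o formula and \eqref{Kbound},
$$
\frac{\rm d}{{\rm d}t}\E|X_t|^2=2d\kappa+\E\tr a(X_t,X_t)\le\frac{C}{\tau(r)}\big(r^2+\E|X_t|^2\big).
$$
So $\E|X_t|^2\le Cr^2$ for $t\le\tau(r)$. Thus a ball $Q$ of radius $Cr$ satisfies $\E\int_QG_t\dd x\ge\frac12$, and the Cauchy inequality gives $\frac14\le|Q|\,q(t)$.

\emph{Upper bound.} We first show that for $g\in C_c^\infty$
\begin{equation}\label{wN}
\|g\|_2^2\le C\int\min\{r^2,|z|^2\}|\nabla g|^2\dd z+Cr^{-d}\|g\|_1^2 .
\end{equation}
By scaling, let $r=1$. Cover $\{|z|\ge1\}$ by cubes of diameter $\frac12$ from a grid. They lie in $\{|z|\ge\frac12\}$. On each of them, the Poincar\'e inequality bounds $\int g^2$ by $C\int|\nabla g|^2+C(\int|g|)^2$. Summing, we bound $\int_{\{|z|\ge1\}}g^2$ by the right hand side of \eqref{wN}.

Next, $d\int h^2=-2\int h\,z\cdot\nabla h$ implies $\|h\|_2\le\frac2d\||z|\nabla h\|_2$. Take $h=\chi g$, where $\chi$ is a cutoff equal to $1$ on $\{|z|\le1\}$ and supported in $\{|z|\le2\}$. This gives
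$$
\int_{\{|z|\le1\}}g^2\le C\int_{\{|z|\le2\}}|z|^2|\nabla g|^2+C\int_{\{|z|\ge1\}}g^2,
$$
and \eqref{wN} follows.

Let $P_t$ be the semigroup of \eqref{gen}, and let $\mathcal D(g)=\frac12\int\mathcal A\nabla g\cdot\nabla g$ be its Dirichlet form. By \eqref{Kbound} and \eqref{wN},
$$
\|g\|_2^2\le C_1\tau(r)\mathcal D(g)+C_1r^{-d}\|g\|_1^2\qquad\text{for all }r>0,
$$
and this extends to integrable $g$ in the domain of $\mathcal D$. Let $0\le g\in L^2$ with $\|g\|_1=1$. Put $y(t)=\|P_tg\|_2^2$, and define $\varrho(t)$ by $y=2C_1\varrho^{-d}$. Taking $r=\varrho(t)$ above, we get
$$
y'=-2\mathcal D(P_tg)\le-\frac y{C_1\tau(\varrho)},\qquad\text{that is,}\qquad\frac{\rm d}{{\rm d}t}\tau_1(\varrho)\ge\frac1{dC_1}.
$$
So $y(t)\le2C_1r^{-d}$ for $t\ge dC_1\tau_1(r)$. It remains to use $q(2t)\le\|P_t\|_{L^1\to L^2}^2$.
\end{proof}

\begin{theorem}\label{isoth}
For the noise \eqref{iso}, condition \eqref{test} is equivalent to
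\begin{equation}\label{itest}
\int_1^\infty\frac{r^{1-d(p-1)}}{K(r)}\dd r<\infty .
\end{equation}
Suppose that \eqref{itest} holds, $\mathcal E\ne0$ and $0\le u_0\in L^1\cap L^\infty$. If $\mathcal E$ is replaced by $\lambda\mathcal E$, then $\PP(T=\infty)\to1$ as $\lambda\to\infty$.
\end{theorem}

\begin{proof}
With $s$ as in \eqref{sk}, condition \eqref{test} means that $\int_0^1k^{p-2}s(k)\dd k<\infty$. By Proposition~\ref{qb},
$$
\tau(r)\le s(\tfrac c2r^{-d}),\qquad s(Cr^{-d})\le C\tau_1(r).
$$
Put $b=d(p-1)$. The first inequality shows that \eqref{test} implies $\int_1^\infty\tau(r)r^{-b-1}\dd r<\infty$, which is \eqref{itest}. The second one gives the converse, because
$$
b\int_1^\infty\tau_1(r)r^{-b-1}\dd r=\tau_1(1)+\int_1^\infty\tau(r)r^{-b-1}\dd r .
$$

For the last assertion, let $R_\lambda$ be the inverse of the function $\tau_1$ associated with $\lambda\mathcal E$. Then $q(t)\le\bar q_\lambda(t):=CR_\lambda(t/C)^{-d}$. As $\lambda\nearrow\infty$, we have $\tau_1\searrow0$ and hence $\bar q_\lambda\searrow0$ pointwise. By the above and by $\tau_1(r)\le r^2/(2\kappa)$, the function $\bar q_1$ satisfies \eqref{test} and \eqref{nash}. So \eqref{Lam} is finite with $\bar q_1$ in place of $q$. By dominated convergence $\Lambda(m,L)\to0$, and Theorem~\ref{glth} applies.
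\end{proof}

\begin{corollary}[The Kraichnan flow]\label{Kra}
Let $0<\xi<2$, $\lambda,\ell>0$, and
$$
\mathcal E({\rm d}\zeta)=\lambda|\zeta|^{-d-\xi}\,\mathbf 1_{\{|\zeta|\le1/\ell\}}\dd\zeta,\qquad p_c=1+\frac{2-\xi}d .
$$
Then \eqref{test} holds if and only if $p>p_c$. If $p>p_c$, $\kappa\ge\lambda\ell^\xi$ and $0\le u_0\in L^1\cap L^\infty$ is nonzero, then
\begin{equation}\label{unif}
\PP(T<\infty)\le2\exp\bigg(-\frac{c\,\lambda}{\|u_0\|_1^{p_c-1}\|u_0\|_\infty^{p-p_c}}\bigg),
\end{equation}
where $c>0$ depends only on $d$, $\xi$ and $p$.
\end{corollary}

\begin{proof}
We have $K(r)\asymp\kappa+\lambda\min\{r^\xi,\ell^{\xi-2}r^2\}$, so \eqref{itest} means $d(p-1)>2-\xi$. If $\kappa\ge\lambda\ell^\xi$, then $K(r)\ge c\lambda r^\xi$ for all $r>0$, and Proposition~\ref{qb} gives $q(t)\le C(\lambda t)^{-d/(2-\xi)}$. The $j$th integral in \eqref{Lam} is then at most $C\lambda^{-1}(2^{-j}m)^{p_c-1}L^{p-p_c}$. Summing over $j$ and using Theorem~\ref{glth}, we obtain \eqref{unif}.
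\end{proof}

For $d=3$ and Richardson's value $\xi=\frac43$, the critical exponent drops from $\frac53$ to $\frac{11}9$. The bound \eqref{unif} does not deteriorate when $\kappa=\lambda\ell^\xi\to0$, although for $\kappa=0$ and a smooth flow the solution blows up along characteristics, exactly as for $u'=u^p$.

\begin{remark}[Decay of the passive scalar]
For the Kraichnan flow with $\kappa\ge\lambda\ell^\xi$, estimate \eqref{decay} gives
$$
\E\|\theta(t)\|_\infty\le C(d,\xi)\,(\lambda t)^{-d/(2-\xi)}\|u_0\|_1\qquad\text{for all }t>0 .
$$
For the rough inviscid model with an infrared cutoff, short time bounds from measures to $L^2$, and from $L^2$ to $L^\infty$ with an arbitrarily small loss in the exponent, were proved in \cite{DGP}. We do not construct solutions of \eqref{equ} for rough fields. They enter here only through the uniformity of our estimates.
\end{remark}

\begin{remark}[Further examples]
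(a) If $\mu$ is finite, isotropic or not, then $\mathcal A$ is bounded. The proof of the lower bound in Proposition~\ref{qb}, together with \eqref{nash}, gives $q(t)\asymp t^{-d/2}$. So a spatially stationary noise of any intensity leaves the exponent $1+\frac2d$ unchanged.

(b) Let $\mathcal E({\rm d}\zeta)=|\zeta|^{-d}(\log\frac1{|\zeta|})^{\gamma-1}\mathbf 1_{\{|\zeta|\le1/2\}}\dd\zeta$ with $\gamma>0$. Then $K(r)\asymp(\log r)^\gamma$ for large $r$, and the exponent is still $1+\frac2d$. However, the critical power belongs to the blowup range if and only if $\gamma\le1$.

(c) Consider a shear noise $W=w(x_2,t)e_1$, where $w$ has the spectrum $|\zeta_2|^{-1-\xi}\mathbf 1_{\{|\zeta_2|\le1\}}\dd\zeta_2$ and $0<\xi<2$. Given the other coordinates, the first coordinate of the separation is Gaussian. With a standard Brownian bridge $\beta$ on $[0,1]$, this gives for $t\ge1$
$$
q(t)\asymp t^{-(d-1)/2}\;\E\Big(t+t^{1+\xi/2}\int_0^1|\beta_s|^\xi\dd s\Big)^{-1/2}\asymp t^{-d/2-\xi/4}.
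$$
Here we used $\E(\int_0^1|\beta_s|^\xi\dd s)^{-1/2}\le\int_0^1\E|\beta_s|^{-\xi/2}\dd s<\infty$. Thus the critical exponent is $1+\frac4{2d+\xi}$.
\end{remark}

Theorems \ref{blth}, \ref{glth} and \ref{isoth}, together with Proposition~\ref{large}, yield the following dichotomy.

\begin{corollary}
Let $\mu\ne0$, and let $0\le u_0\in L^1\cap L^\infty$ be nonzero.
\begin{itemize}
\item[(i)] If $\int_1^\infty q(t)^{p-1}\dd t=\infty$, the solution of \eqref{equ}--\eqref{ini} blows up in a finite time almost surely.
\item[(ii)] If $\int_1^\infty q(t)^{p-1}\dd t<\infty$, it is global with positive probability. This probability tends to $1$ when $u_0$ is replaced by $\delta u_0$ and $\delta\to0$. For isotropic noise, it also tends to $1$ as the intensity of the noise tends to infinity.
\end{itemize}
\end{corollary}

\end{document}
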